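\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Slepian series for arbitrary sets]{Mean convergence of Slepian series for arbitrary time and frequency sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when expansions in the eigenfunctions of a time-frequency limiting operator on the line converge in $L^p$. Time and frequency may be limited to arbitrary bounded sets, or weighted by arbitrary compactly supported measures, and no commuting differential operator is needed. The Slepian series converge in $L^p$ exactly when the orthogonal polynomial series of the time measure do. We also obtain the asymptotics of the eigenvalues and eigenfunctions, with relative error $O(1/n)$. For multiband signals, the Slepian functions are a basis of the $L^p$ Paley--Wiener space if and only if $4/3<p<4$. This extends theorems proved for intervals by Widom, by Barcel\'o and C\'ordoba, and by Boulsane, Jaming and Souabni.

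The proofs rest on the fact that the $n$-th exterior power of a truncated Fourier transform is almost of rank one.
\end{abstract}

\maketitle

\section{Introduction}

Landau, Pollak and Slepian \cite{SP,LP} asked which signals with frequencies in a set $\Omega$ are best concentrated in a set $T$. When both sets are intervals, the answer is given by the prolate spheroidal wave functions (PSWFs). These are also eigenfunctions of a Sturm--Liouville operator, and their fine properties have been derived from this coincidence. For other sets, already for signals with two frequency bands, no such operator is available. We show here that mean convergence, and the exact behaviour of high order eigenvalues and eigenfunctions, can be established without it.

We first fix the notation. Let $T,\Omega\subset\R$ be bounded sets of positive measure, and let $PW(\Omega)$ be the space of $f\in L^2(\R)$ whose Fourier transform vanishes off $\Omega$. Maximizing
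$$
\int_T|f|^2\Big/\int_\R|f|^2
$$
successively, each time orthogonally to the previous maximizers, gives an orthonormal basis $(\tilde\psi_n)_{n\ge0}$ of $PW(\Omega)$ and maxima $\lambda_0\ge\lambda_1\ge\cdots$.

More generally, let $\mu,\nu$ be finite positive measures whose supports are infinite and contained in $[-R,R]$, and define
$$
F:L^2(\nu)\to L^2(\mu),\qquad Fg(x)=\int e^{ixy}g(y)\,d\nu(y).
$$
This operator is compact. Both $F$ and $F^*$ are injective, since a nonzero entire function has finitely many zeros in $[-R,R]$. So there are orthonormal bases $(g_n)$ of $L^2(\nu)$ and $(\psi_n)$ of $L^2(\mu)$ with
$$
Fg_n=s_n\psi_n,\qquad s_0\ge s_1\ge\cdots>0 .
$$
We call the entire functions $\psi_n$ the \emph{Slepian functions} of $(\mu,\nu)$, and put $\lambda_n=s_n^2/2\pi$. For Lebesgue measure on $T$ and $\Omega$, these are the above maxima and $\tilde\psi_n=\sqrt{\lambda_n}\,\psi_n$. For $d\mu=(1-x^2)^\alpha dx$ and $\nu$ a dilate of $\mu$, one obtains the weighted PSWFs.

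For $T=[-1,1]$ and $\Omega=[-c,c]$, Widom \cite{Wi} proved that
\begin{equation}\label{eq:widom}
\lambda_n\sim2\pi(c/4)^{2n+1}/n!^2 ;
\end{equation}
see \cite{BK} for estimates that are uniform in $c$. On general compact sets, logarithmic asymptotics involving the capacity are known for related widths of classes of entire functions \cite{Pa}. Work on unions of intervals has mostly concerned the number of eigenvalues above a threshold, from \cite{LW} to the recent paper \cite{GHM}.

The study of mean convergence, that is, convergence in $L^p$ norm, goes back to M.~Riesz for Fourier series and to Pollard \cite{Po} for Jacobi series. Barcel\'o and C\'ordoba \cite{BC} proved that, when $T$ and $\Omega$ are intervals, $(\tilde\psi_n)$ is a basis of
$$
PW^p(\Omega)=\{f\in L^p(\R):\ \supp\widehat f\subset\overline\Omega\}
$$
if and only if $4/3<p<4$. They did so by comparing the PSWFs with spherical Bessel functions. Boulsane, Jaming and Souabni \cite{BJS} turned this comparison into a transference principle between two bases, and applied it to weighted and circular PSWFs. Almost everywhere convergence in Paley--Wiener spaces was then obtained in \cite{JS}. The principle of \cite{BJS}, which is our starting point, requires a three term recursion for the change of basis. That recursion comes from the Sturm--Liouville operator. We know of no mean convergence theorem for Slepian functions in the absence of such an operator.

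Our second basis will be the orthonormal polynomials $(\ffi_n)$ of $\mu$. Let $m_n(\mu)$ be the $L^2(\mu)$ norm of the monic orthogonal polynomial of degree $n$, and let $\xi_n$ be the mean of its zeros. Let $m_n(\nu)$ and $\eta_n$ be the same quantities for $\nu$. Put
$$
\Phi_nf=\sum_{k<n}\langle f,\ffi_k\rangle\ffi_k,\qquad \Psi_nf=\sum_{k<n}\langle f,\psi_k\rangle\psi_k .
$$
Our main result is the following.

\begin{main}
Let $\mu,\nu$ be finite positive measures with infinite supports contained in $[-R,R]$, and let $1<p<\infty$.
\begin{enumerate}
\item As $n\to\infty$, for a suitable choice of the phase of $\psi_n$,
$$
\lambda_n=\frac1{2\pi}\Bigl(\frac{m_n(\mu)\,m_n(\nu)}{n!}\Bigr)^2\bigl(1+O(1/n)\bigr),
\qquad\|\psi_n-e^{i\eta_nx}\ffi_n\|_{L^2(\mu)}=O(1/n),
$$
with constants depending only on $R$. In particular, $\lambda_n$ is simple for large $n$.

\item $\Psi_nf\to f$ in $L^p(\mu)$ for every $f\in L^p(\mu)$ if and only if $\Phi_nf\to f$ in $L^p(\mu)$ for every $f\in L^p(\mu)$. In that case
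$$
\|\Psi_n-e^{i\eta_nx}\Phi_ne^{-i\eta_nx}\|_{L^p(\mu)\to L^p(\mu)}=O(1/n).
$$
Moreover, $f\mapsto\sup_n|\Psi_nf|$ is bounded on $L^p(\mu)$ if and only if $f\mapsto\sup_n|\Phi_nf|$ is.

\item Let $\mu$ be Lebesgue measure on a finite union $T$ of bounded intervals. Then $\Psi_nf\to f$ in $L^p(T)$ for every $f\in L^p(T)$ if and only if $4/3<p<4$. If $p>4/3$, then $\Psi_nf\to f$ almost everywhere for every $f\in L^p(T)$.

\item Let $\Omega$ be a finite union of bounded intervals, and let $T$ be any bounded set of positive measure. Then $\sum_n\langle f,\tilde\psi_n\rangle\tilde\psi_n$ converges to $f$ in $L^p(\R)$ for every $f\in PW^p(\Omega)$ if and only if $4/3<p<4$.
\end{enumerate}
\end{main}

No regularity is assumed in (1) and (2): the measures may be singular, discrete, or carried by Cantor sets. Part (1) reduces to \eqref{eq:widom} for intervals. Part (2) shows that mean convergence does not depend on the frequency measure at all. Together with Pollard's theorem, it contains the result of \cite{BJS} on weighted PSWFs. Part (4) contains the theorem of \cite{BC}. As in those papers, the bandwidth is fixed; we do not track the dependence on $R$.

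The main terms in (1) are familiar from the ``flat limit'' of kernel matrices, in which $n$ is fixed and the bandwidth tends to $0$; Barthelm\'e and Usevich \cite{BU} treat that limit by means of determinants. Here there is no small parameter other than $1/n$. We view $\det[e^{ix_jy_k}]$, divided by two Vandermonde determinants, as a kernel acting between two orthogonal polynomial ensembles, and prove that it is almost constant. This gives an exact formula for the span of $\psi_0,\dots,\psi_{n-1}$, which replaces the recursion of \cite{BJS}.

Section 2 contains a transference principle adapted to this formula, and Section 3 three technical lemmas. Parts (1) and (2) are proved in Section 4, and parts (3) and (4) in Section 5. Section 6 treats the Hankel transform.

\section{The general principle}

\subsection{The setting and the main result}

Fix $1<p<\infty$ and a $\sigma$-finite measure space. For an operator, $\|\cdot\|_r$ denotes its norm on $L^r$. In this section $(\ffi_n)$ and $(\psi_n)$ are any two orthonormal systems, and $\Phi_n,\Psi_n$ are defined as above. If $W(z,u)=\sum w_{jk}z^ju^k$, we write $W(A,J)=\sum w_{jk}A^jJ^k$. We assume the following.

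\begin{itemize}
\item[$(L)$] All $\ffi_n$ and $\psi_n$ belong to $L^p\cap L^{p'}$.
\item[$(A)$] $A$ is a self-adjoint operator, bounded on $L^2$ and on $L^p$, which maps the linear span of the $\ffi_n$ into itself.
\item[$(W)$] There is a bounded real sequence $(\eta_n)$ with the following property. For each $\rho>\|A\|_2$ there is $C_\rho$ such that, for $n\ge C_\rho$,
$$
\ran\Psi_n=e^{i\eta_nA}\,W_n(A,\Phi_nA\Phi_n)\ran\Phi_n ,
$$
where $W_n$ is holomorphic and $|W_n-1|\le C_\rho/n$ on $\{|z|,|u|<\rho\}$.
\end{itemize}

\begin{theorem}\label{th:gen}
Under conditions $(L)$, $(A)$ and $(W)$:
\begin{enumerate}
\item[(i)] $\sup_n\|\Psi_n\|_p<\infty$ if and only if $\sup_n\|\Phi_n\|_p<\infty$.
\item[(ii)] In that case $\|\Psi_n-e^{i\eta_nA}\Phi_ne^{-i\eta_nA}\|_p=O(1/n)$, and $\Psi_nf\to f$ in $L^p$ for every $f$ in the closed span $\mathcal B_p$ of the $\ffi_n$ in $L^p$.
\item[(iii)] If $A$ is a multiplication operator, then $\sup_n|\Psi_nf|$ defines a bounded operator on $L^p$ if and only if $\sup_n|\Phi_nf|$ does.
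\end{enumerate}
\end{theorem}

In the proof, $r$ ranges over the closed interval with endpoints $p$ and $p'$. By duality and interpolation, $\|A\|_r\le a:=\max(1,\|A\|_p)$. Hence the operators $e^{\pm i\eta_nA}$ are bounded on $L^r$ uniformly in $n$ and $r$. Put $\Psi_n'=e^{-i\eta_nA}\Psi_ne^{i\eta_nA}$.

\subsection{Step 1: A formula for the projection}

\begin{lemma}\label{lem:pert}
For every $M\ge1$ there is $C(M)$, independent of $r$, such that if $n\ge C(M)$ and $\|\Phi_n\|_r\le M$, then $\|\Psi_n'-\Phi_n\|_r\le C(M)/n$.
\end{lemma}

\begin{proof}
Take $\rho=2aM$ and write $\Phi=\Phi_n$. The Taylor coefficients $c_{jk}$ of $W_n-1$ satisfy $|c_{jk}|\le C_\rho n^{-1}\rho^{-j-k}$. Since $\Phi$ has norm at most $M$ on $L^r$, $L^{r'}$ and $L^2$, the operator
$$
B=\sum_{j,k}c_{jk}A^j(\Phi A)^k\Phi
$$
has norm at most $4MC_\rho/n$ on these three spaces, and so does $B^*$. By $(W)$, $\Psi_n'$ is the orthogonal projection onto $\ran(\Phi+B)$. Now $(\Phi+B)^*(\Phi+B)=\Phi+D$, where $D=\Phi B+B^*\Phi+B^*B$ satisfies $D=\Phi D\Phi$ and has norm $O(1/n)$. Therefore, for large $n$,
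$$
\Psi_n'=(\Phi+B)(I+D)^{-1}(\Phi+B)^* .
$$
Expanding the inverse in a Neumann series gives the estimate.
\end{proof}

\subsection{Step 2: A continuity argument in the exponent}

If $\sup\|\Phi_n\|_p<\infty$, Lemma \ref{lem:pert} gives $\sup\|\Psi_n\|_p<\infty$ and the estimate in (ii). The finitely many small values of $n$ are covered by $(L)$.

Conversely, suppose that $\sup\|\Psi_n\|_p<\infty$. By duality and interpolation, $\|\Psi_n'\|_r\le M_0$ for all $n$ and $r$. Let $M=M_0+1$ and fix $n\ge2C(M)$. By Lemma \ref{lem:pert},
$$
\|\Phi_n\|_r\le M\quad\Longrightarrow\quad\|\Phi_n\|_r\le M-\tfrac12 .
$$
As a function of $1/r$, the norm $\|\Phi_n\|_r$ is finite by $(L)$ and log-convex by the Riesz--Thorin theorem. It is also lower semicontinuous, being the supremum of $|\langle\Phi_nf,g\rangle|/(\|f\|_r\|g\|_{r'})$ over simple $f,g$. So it is continuous on the closed interval. It equals $1$ at $r=2$, and hence never reaches $M$. This proves (i).

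\subsection{Step 3: Convergence and maximal functions}

Assume the bounds in (i), and let $K=\sup|\eta_n|$. Then $\Phi_n\to I$ strongly on $\mathcal B_p$, hence uniformly on compact subsets of $\mathcal B_p$. If $f\in\mathcal B_p$, then $\{e^{-i\eta A}f:|\eta|\le K\}$ is such a subset, by $(A)$. So $e^{i\eta_nA}\Phi_ne^{-i\eta_nA}f\to f$, and (ii) follows.

In (iii), either maximal inequality implies the bounds in (i). Put $\Phi_n'=e^{i\eta_nA}\Phi_ne^{-i\eta_nA}$. Since $p>1$,
$$
\bigl\|\sup_n|(\Psi_n-\Phi_n')f|\bigr\|_p^p\le\sum_n\|(\Psi_n-\Phi_n')f\|_p^p\lesssim\|f\|_p^p ,
$$
so we may replace $\Psi_n$ by $\Phi_n'$. As $e^{i\eta_nA}$ is multiplication by a unimodular function,
$$
|\Phi_n'f|=|\Phi_ne^{-i\eta_nA}f|\le\sum_k\frac{K^k}{k!}\sup_l|\Phi_lA^kf| .
$$
The same inequality holds with $\Phi$ and $\Phi'$ exchanged. This proves (iii).\qed

\section{Preliminaries and technical lemmas}

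\subsection{Orthogonal polynomial ensembles}\label{sec:ens}

From now on $\ffi_n$ are again the orthonormal polynomials of $\mu$, and $X$ is multiplication by $x$. For $\mathbf x=(x_1,\dots,x_n)$, let $\Delta(\mathbf x)$ be the Vandermonde determinant. The ensemble of $\mu$ is the probability measure
$$
d\PP_\mu=Z_\mu^{-1}\Delta(\mathbf x)^2\,d\mu^{\otimes n}(\mathbf x),\qquad Z_\mu=n!\prod_{k<n}m_k(\mu)^2 .
$$
It is determinantal with kernel $\Phi_n$. Hence, for a real bounded function $f$,
\begin{equation}\label{eq:var}
\E\sum_jf(x_j)=\tr(\Phi_nf\Phi_n),\qquad
\operatorname{Var}\sum_jf(x_j)=\|(I-\Phi_n)f\Phi_n\|_{HS}^2 .
\end{equation}
Let $\mathbf z=(z_1,\dots,z_n)$ be the zeros of $\ffi_n$, and let $\ell_1,\dots,\ell_n$ be the Lagrange polynomials of these nodes. Since $(x-z_j)\ell_j$ is a multiple of $\ffi_n$,
\begin{equation}\label{eq:lagr}
\Phi_nX\Phi_n\ell_j=z_j\ell_j .
\end{equation}
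Put
$$
\tau_k(\mathbf x)=\sum_j(x_j-\xi_n)^k,\qquad v_n=\tau_2(\mathbf z)/n\le R^2 .
$$
Note that $\tau_1(\mathbf z)=0$. The zeros of $\ffi_n$ and $\ffi_{n+1}$ interlace, so
\begin{equation}\label{eq:slow}
|\xi_{n+1}-\xi_n|+|v_{n+1}-v_n|\le C_R/n .
\end{equation}
The next lemma is a simple case of known concentration bounds; compare \cite{BD}.

\begin{lemma}\label{lem:conc}
For all real $s$, $\E e^{s\tau_1}\le e^{R^2s^2/2}$. Moreover, $\E|\tau_2-nv_n|^2\le C_R$.
\end{lemma}

\begin{proof}
By \eqref{eq:var} and \eqref{eq:lagr}, $\E\tau_1=0$. The operator $(I-\Phi_n)X\Phi_n$ has rank one and norm at most $R$, so $\operatorname{Var}\tau_1\le R^2$. This bound holds for every measure on $[-R,R]$. The second derivative of $\log\E e^{s\tau_1}$ is the variance of $\sum x_j$ in the ensemble of $e^{sx}d\mu$, and the first claim follows.

Let $Y=X-\xi_n$. The operator $(I-\Phi_n)Y^2\Phi_n$ has rank at most two, so $\operatorname{Var}\tau_2\le32R^4$. Finally,
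$$
\E\tau_2-nv_n=\tr\bigl(\Phi_nY^2\Phi_n-(\Phi_nY\Phi_n)^2\bigr)=\|(I-\Phi_n)X\Phi_n\|_{HS}^2\le R^2 .\qedhere
$$
\end{proof}

\subsection{The determinant of the Fourier kernel}

For a partition $\kappa$, let $S_\kappa[\tau]$ be the Schur function, written as a polynomial in the power sums $\tau=(\tau_k)_{k\ge1}$. It has real coefficients, and we evaluate it at arbitrary complex sequences. We use the Cauchy identity \cite[I.4]{Ma}
\begin{equation}\label{eq:cauchy}
\sum_\kappa u^{|\kappa|}S_\kappa[\tau]S_\kappa[\tau']=\exp\sum_{k\ge1}\frac{u^k\tau_k\tau_k'}{k}.
\end{equation}
Let $(n)_\kappa=\prod(n+b-a)$, the product being over the cells of $\kappa$, with row index $a$ and column index $b$. Put $d_\kappa=n^{|\kappa|}/(n)_\kappa$ if $\kappa$ has at most $n$ rows, and $d_\kappa=0$ otherwise. Define
$$
H_n[\tau,\tau']=\sum_\kappa d_\kappa\,(i/n)^{|\kappa|}S_\kappa[\tau]S_\kappa[\tau'] .
$$
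Apply the Cauchy--Binet formula to $e^{ixy}=\sum i^kx^ky^k/k!$. If $\tau,\tau'$ are the power sums of $\mathbf x,\mathbf y\in\C^n$, it gives
\begin{equation}\label{eq:hciz}
\det[e^{ix_jy_l}]=\Delta(\mathbf x)\Delta(\mathbf y)\,H_n[\tau,\tau']\prod_{k<n}\frac{i^k}{k!}.
\end{equation}
This is the classical character expansion of the Harish-Chandra--Itzykson--Zuber integral \cite{IZ}. The following lemma is a quantitative form of the well known Gaussian behaviour of that integral at this scale.

\begin{lemma}\label{lem:hciz}
For every $L$ there is $C_L$ with the following property. If $n\ge C_L$, the series $H_n$ converges uniformly on the set where $|\tau_k|,|\tau_k'|\le nL^k$ for all $k$. On this set, with $N=|\tau_1|^2+|\tau_1'|^2$,
$$
\Bigl|H_n[\tau,\tau']-\exp\Bigl(-\frac{\tau_2\tau_2'}{2n^2}\Bigr)\Bigr|\le\frac{C_L}{n}(1+N)e^{6N/n}.
$$
\end{lemma}

\begin{proof}
A column of length $l\le n$ contributes at least $n!/(n-l)!\ge(n/e)^l$ to $(n)_\kappa$. Hence $0\le d_\kappa\le e^{|\kappa|}$. If $|\kappa|^2\le n$ and $n\ge4$, then
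$$
|\log d_\kappa|\le\frac2n\sum|b-a|\le\frac{|\kappa|^2}{n}\le1 .
$$
Using the first bound when $|\kappa|^2>n$ and the second otherwise, we get for every $\kappa$
\begin{equation}\label{eq:dk}
|d_\kappa-1|\le2|\kappa|^2e^{|\kappa|}/n\le11^{|\kappa|}/n .
\end{equation}
For $n\ge22L^2$, \eqref{eq:cauchy} with $\tau'=\bar\tau$ gives
$$
\sum_\kappa(11/n)^{|\kappa|}|S_\kappa[\tau]|^2=\exp\sum_{k\ge1}\frac{11^k|\tau_k|^2}{kn^k}\le C_Le^{11|\tau_1|^2/n}.
$$
As $e<11$, uniform convergence follows from the Cauchy--Schwarz inequality. In the same way, \eqref{eq:dk} shows that replacing every $d_\kappa$ by $1$ changes $H_n$ by at most $C_Ln^{-1}e^{6N/n}$. By \eqref{eq:cauchy}, the resulting sum is
$$
\exp\Bigl(\frac{i\tau_1\tau_1'}{n}-\frac{\tau_2\tau_2'}{2n^2}+O_L(1/n)\Bigr).
$$
We conclude with the inequality $|e^\zeta-1|\le|\zeta|e^{|\zeta|}$.
\end{proof}

\subsection{A commutator criterion}\label{sec:comm}

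This subsection is needed only for part (4). For compactly supported $g(y)$ and $L(y,t)$, put
$$
g^\vee(x)=\int e^{ixy}g(y)\,dy,\qquad L^\vee(x,s)=\iint e^{i(xy-st)}L(y,t)\,dy\,dt .
$$
All objects may depend on $n$. We call $L$ \emph{$p$-admissible} if the operator with kernel $L^\vee$ is bounded on $L^p(\R)$ uniformly in $n$. A function is \emph{uniformly smooth} if each of its derivatives is locally bounded uniformly in $n$. It is an \emph{amplitude} if it is also supported in a fixed compact set.

Let $I,I'$ be open intervals and let $\sigma$ be an amplitude in $I\times I'$. Fourier inversion gives
\begin{equation}\label{eq:tensor}
\sigma(y,t)=\iint c(a,b)\,\chi_1(y)e^{iay}\,\chi_2(t)e^{ibt}\,da\,db ,
\end{equation}
with fixed cut-offs $\chi_1,\chi_2$ and with $c$ rapidly decreasing, uniformly in $n$. In particular, multiplication by an amplitude preserves admissibility.

Recall that if $w^p$ is an $A_p$ weight, then the truncated Hilbert transforms and the Hardy--Littlewood maximal operator are bounded on $L^p(w^p)$. The bounds depend only on $p$ and on the $A_p$ characteristic \cite{HMW}, \cite[Ch.~V]{St}. The weights $(|x-x_0|+\delta)^\beta$, with $-1<\beta<p-1$, are in $A_p$ uniformly in $x_0$ and $\delta>0$. As in \cite{BC}, this is where the range $4/3<p<4$ will come from. Let $\dd=\partial_y+\partial_t$.

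\begin{lemma}\label{lem:comm}
Let $L$ be the kernel of an operator $L^2(I')\to L^2(I)$ that is bounded uniformly in $n$. Suppose that $\dd L$ is a sum of a fixed number of terms $\sigma_0(y,t)\alpha(y)\overline{\beta(t)}$, with $\sigma_0$ uniformly smooth and $\alpha,\beta$ measures. Suppose that for each term there is a weight $w$, with $w^p\in A_p$ uniformly in $n$, such that
$$
|(\chi\alpha)^\vee|\lesssim\|\chi\|_{C^1}\,w,\qquad|(\chi\beta)^\vee|\lesssim\|\chi\|_{C^1}\,w^{-1}
$$
for $\chi$ supported in any fixed compact subset of $I$, respectively $I'$. Then $\sigma L$ is $p$-admissible for every amplitude $\sigma$ in $I\times I'$.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor} and the $L^2$ bound, $(\sigma L)^\vee$ is bounded for every amplitude $\sigma$. This takes care of the region $|x-s|\le1$. Under $^\vee$, the operator $\dd$ becomes multiplication by $-i(x-s)$. Using this twice,
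$$
(\sigma L)^\vee=\frac{i(\sigma\,\dd L)^\vee}{x-s}-\frac{((\dd\sigma)\,\dd L)^\vee}{(x-s)^2}-\frac{((\dd^2\sigma)L)^\vee}{(x-s)^2}.
$$
On $|x-s|>1$, the last term is dominated by an integrable convolution kernel. By \eqref{eq:tensor}, the first two numerators are averages, of bounded total mass, of products $a(x)b(s)$ with $|a|\le w$ and $|b|\le w^{-1}$. The first term is therefore controlled by the truncated Hilbert transform on $L^p(w^p)$, and the second by the maximal operator on that space.
\end{proof}

\section{Application to arbitrary measures}

In this section $n$ is large. We write $\xi=\xi_n$ and $\eta=\eta_n$, and let $\tau'(\mathbf y)$ and $v_n'$ be the analogues of $\tau(\mathbf x)$ and $v_n$ for $\nu$. Put
$$
\gamma_n=\exp(-v_nv_n'/2)\ge e^{-R^4/2}.
$$

\subsection{The exterior power of $F$}

Let $\Lambda^nF$ be the restriction of $F^{\otimes n}$ to antisymmetric functions. It has kernel $\frac1{n!}\det[e^{ix_jy_l}]$. Its norm is $s_0\cdots s_{n-1}$, and is attained at $\det[g_k(y_l)]$, where $0\le k<n$. We apply \eqref{eq:hciz} to the points $x_j-\xi$ and $y_l-\eta$. Up to a unimodular constant,
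\begin{equation}\label{eq:centred}
\det[e^{ix_jy_l}]=\Delta(\mathbf x)e^{i\eta\sum x_j}\;\Delta(\mathbf y)e^{i\xi\sum y_l}\;H_n[\tau(\mathbf x),\tau'(\mathbf y)]\prod_{k<n}\frac1{k!}.
\end{equation}
Multiplication by $Z_\mu^{-1/2}\Delta(\mathbf x)e^{i\eta\sum x_j}$ is a unitary map from the symmetric functions in $L^2(\PP_\mu)$ onto the antisymmetric functions in $L^2(\mu^{\otimes n})$. For $\nu$ we use $Z_\nu^{-1/2}\Delta(\mathbf y)e^{-i\xi\sum y_l}$. Under these maps, again up to a unimodular constant, $\Lambda^nF$ becomes
$$
\Bigl(\prod_{k<n}\frac{m_k(\mu)m_k(\nu)}{k!}\Bigr)\mathcal H_n,\qquad
\mathcal H_ng(\mathbf x)=\int H_n[\tau(\mathbf x),\tau'(\mathbf y)]\,g(\mathbf y)\,d\PP_\nu(\mathbf y).
$$
On the set of Lemma \ref{lem:hciz}, that lemma gives
\begin{equation}\label{eq:point}
|H_n[\tau,\tau']-\gamma_n|\le\frac{C_{L,R}}n\Bigl((1+N)e^{6N/n}+|\tau_2-nv_n|+|\tau_2'-nv_n'|\Bigr).
\end{equation}
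Take $L=2R$. By Lemma \ref{lem:conc}, the bracket is bounded in $L^2(\PP_\mu\otimes\PP_\nu)$ for large $n$. Hence
\begin{equation}\label{eq:rank1}
\|\mathcal H_n-\gamma_n\langle\cdot,1\rangle1\|_{HS}\le C_R/n .
\end{equation}
Comparing norms, we obtain
\begin{equation}\label{eq:prod}
s_0\cdots s_{n-1}=\gamma_n\bigl(1+O(1/n)\bigr)\prod_{k<n}\frac{m_k(\mu)m_k(\nu)}{k!}.
\end{equation}

\subsection{Condition $(W)$}

\begin{proposition}\label{prop:W}
The orthonormal polynomials of $\mu$ and the Slepian functions of $(\mu,\nu)$ satisfy $(W)$, with $A=X$ and with $C_\rho$ depending only on $\rho$ and $R$.
\end{proposition}

\begin{proof}
Let $g\in L^2(\PP_\nu)$ be the unit vector corresponding to $\det[g_k(y_l)]/\sqrt{n!}$. The norm of $\mathcal H_n$ is attained at $g$, so \eqref{eq:rank1} gives $|\langle g,1\rangle|\ge1/2$. Define
$$
h[\tau]=\int H_n[\tau,\tau'(\mathbf y)]\,g(\mathbf y)\,d\PP_\nu(\mathbf y).
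$$
The operator $\Lambda^nF$ maps $\det[g_k(y_l)]$ to $\det[s_k\psi_k(x_j)]$, and this holds at every point $\mathbf x$, not only on the support of $\mu^{\otimes n}$. By \eqref{eq:centred}, there is thus a constant $c\ne0$ such that
\begin{equation}\label{eq:D}
\mathcal D(\mathbf x):=\det[e^{-i\eta x_j}\psi_k(x_j)]=c\,\Delta(\mathbf x)\,h[\tau(\mathbf x)] .
\end{equation}

For $|z|,|u|<\rho$, consider the sequence
$$
\tau_k^{z,u}=\tau_k(\mathbf z)+(z-\xi)^k-(u-\xi)^k .
$$
It satisfies $|\tau^{z,u}_k|\le n(3R+\rho)^k$. Moreover, $\tau_1^{z,u}$ and $\tau_2^{z,u}-nv_n$ are bounded in terms of $R$ and $\rho$. By \eqref{eq:point}, Lemma \ref{lem:conc} and the Cauchy--Schwarz inequality,
$$
h[\tau^{z,u}]=\gamma_n\langle g,1\rangle+O(1/n).
$$
Taking $z=u$ shows that $h[\tau(\mathbf z)]\ne0$. So
$$
W_n(z,u)=h[\tau^{z,u}]/h[\tau(\mathbf z)]
$$
is holomorphic on the bidisc, and $|W_n-1|\le C_\rho/n$ there.

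Let $\mathbf z^{j,x}$ be the point obtained from $\mathbf z$ by replacing $z_j$ with $x$. Then $\tau(\mathbf z^{j,x})=\tau^{x,z_j}$ and $\Delta(\mathbf z^{j,x})=\ell_j(x)\Delta(\mathbf z)$. So, by \eqref{eq:D} and \eqref{eq:lagr},
$$
\frac{\mathcal D(\mathbf z^{j,x})}{\mathcal D(\mathbf z)}=\ell_j(x)\,W_n(x,z_j)=\bigl(W_n(X,\Phi_nX\Phi_n)\ell_j\bigr)(x).
$$
As functions of $x$, the $n$ left-hand sides belong to $e^{-i\eta x}\ran\Psi_n$. They take the values $\delta_{jl}$ at $z_l$, so they form a basis of that space. The $\ell_j$ form a basis of $\ran\Phi_n$, and $(W)$ follows.
\end{proof}

\subsection{Conclusion}

Divide \eqref{eq:prod} for $n+1$ by \eqref{eq:prod} for $n$. By \eqref{eq:slow}, $\gamma_{n+1}/\gamma_n=1+O(1/n)$, and we obtain the formula for $\lambda_n$ in (1). Since $m_{n+1}\le Rm_n$, it implies $\lambda_{n+1}/\lambda_n=O(n^{-2})$, whence simplicity.

Conditions $(L)$ and $(A)$ are clear, so Theorem \ref{th:gen} applies for every $p$. For $p=2$, part (ii) of that theorem and \eqref{eq:slow} for $\nu$ give
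$$
\|(\Psi_{n+1}-\Psi_n)-e^{i\eta_nX}(\Phi_{n+1}-\Phi_n)e^{-i\eta_nX}\|_2=O(1/n).
$$
These are the rank one projections onto $\psi_n$ and $e^{i\eta_nx}\ffi_n$, so (1) is proved. Polynomials are dense in $L^p(\mu)$, so part (2) follows from Theorem \ref{th:gen} and the Banach--Steinhaus theorem.

\section{Application to multiband prolates}

Let $E$ be a finite union of disjoint nondegenerate compact intervals, called bands. In this section $\ffi_n$ are the orthonormal polynomials for Lebesgue measure on $E$, and constants may depend on $E$.

\subsection{Some facts about orthogonal polynomials on several intervals}

Put $\bp=(\ffi_n,\ffi_{n-1})$ and $a_n=m_n/m_{n-1}\lesssim1$, and let $\wedge$ denote the determinant of two vectors of $\C^2$. By the Christoffel--Darboux formula, the kernel of $\Phi_n$ is
\begin{equation}\label{eq:CD}
K_n(y,t)=a_n\,\frac{\bp(y)\wedge\bp(t)}{y-t}.
\end{equation}

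Let $d(y)$ be the distance from $y$ to the set of endpoints of $E$. Let $G$ be the Green function of $\widehat\C\setminus E$ with pole at infinity, and let $V$ be its normal derivative on $E$. Then $V/\pi$ is the equilibrium density. It is classical that $V=|Q|/\prod_e|y-e|^{1/2}$, where $e$ runs over the endpoints and $Q$ is a polynomial without zeros on $E$. The Poisson representation of $G$ in the upper half-plane gives
$$
V(y)=\frac1\pi\int_{\R\setminus E}\frac{G(t)}{(t-y)^2}\,dt ,
$$
so $V''>0$ inside each band (compare \cite{BDT}). Thus $V$ has exactly one critical point in each band, and it is nondegenerate. We call it the \emph{fold} of the band.

A \emph{chart} is a compact proper subinterval $I$ of a band that contains one of its endpoints $e$. We take $e$ to be the left endpoint; the other case follows on replacing $E$ by $-E$. Put $\theta(y)=\int_e^yV$. Then $\theta^2$ extends holomorphically to a neighbourhood of a thin closed rectangle $\mathcal O$ containing $I$ in its interior. Its only zero there is a simple one at $e$. On $\mathcal O\setminus E$ we choose the square root $\theta$ for which $\im\theta=G$. Let
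$$
f_0=\sqrt n\,J_0(n\theta),\qquad f_1=\sqrt n\,\theta J_1(n\theta).
$$
The next lemma uses the Bessel parametrix of Riemann--Hilbert analysis \cite{KMVV}. Since we need only bounds, the maximum principle is enough to prove it.

\begin{lemma}\label{lem:bessel}
On a fixed complex neighbourhood of $I$ we have $\bp=\bu f_0+\bv f_1$, where $\bu,\bv$ are holomorphic, bounded uniformly in $n$, and satisfy $a_n\,\bu\wedge\bv=-1/2$.
\end{lemma}

\begin{proof}
Let $q_k(z)=\frac i\pi\int_E\frac{\ffi_k(t)}{z-t}\,dt$ and $\bq=(q_n,q_{n-1})$. The jump of $\bq$ across $E$ (upper minus lower value) is $2\bp$. The recurrence relation gives $a_n\,\bp\wedge\bq=i/\pi$.

Let $U$ be $|\ffi_k|e^{-kG}$ or $|q_k|e^{kG}$. As $q_k=O(z^{-k-1})$ at infinity, $U^{1/2}$ is subharmonic in $\widehat\C\setminus E$. It is continuous up to $E$, except for at most logarithmic singularities at the endpoints. It is therefore majorized by the integral of its boundary values against harmonic measure $\omega_z$. By the $L^2$ bound for the Hilbert transform, $\|U\|_{L^2(E)}\lesssim1$. By Harnack's inequality, $d\omega_z\lesssim|\im z|^{-1}V\,dy$ for $z\in\mathcal O$. Since $V\in L^{4/3}(E)$, H\"older's inequality gives
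\begin{equation}\label{eq:apriori}
|\bp|e^{-nG}+|\bq|e^{nG}\lesssim|\im z|^{-2}\qquad\text{on }\mathcal O .
\end{equation}

Let $h_0=\sqrt n\,H_0^{(1)}(n\theta)$ and $h_1=\sqrt n\,\theta H_1^{(1)}(n\theta)$. Since $H^{(1)}_j(e^{i\pi}s)=-(-1)^jH_j^{(2)}(s)$, the jump of $h_j$ across $E$ is $2f_j$. The Wronskian identity reads $f_0h_1-f_1h_0=-2i/\pi$. So the system $\bp=\bu f_0+\bv f_1$, $\bq=\bu h_0+\bv h_1$ has the solution
$$
\bu=\frac{\pi i}2(\bp h_1-\bq f_1),\qquad\bv=\frac{\pi i}2(\bq f_0-\bp h_0),
$$
and $a_n\,\bu\wedge\bv=-1/2$. The jumps cancel, and the singularity at $e$ is at most logarithmic. Hence $\bu,\bv$ are holomorphic near $\mathcal O$. On $\partial\mathcal O$ we have $|\theta|\approx1$, so $|f_j|\lesssim e^{nG}$ and $|h_j|\lesssim e^{-nG}$. By \eqref{eq:apriori}, $|\bu|+|\bv|\lesssim|\im z|^{-2}$ there. It remains to multiply by $(z-x_1)^2(z-x_2)^2$, where $x_1,x_2$ are the real points of $\partial\mathcal O$, and to apply the maximum principle.
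\end{proof}

In particular, $|\ffi_n|\lesssim d^{-1/4}$ on $E$, $|\ffi_n(e)|\lesssim\sqrt n$ at the endpoints, and the matrix $(\bu,\bv)$ has a uniformly bounded inverse.

\subsection{The projection in $L^p(E)$}

\begin{proposition}\label{prop:time}
If $4/3<p<4$, then $f\mapsto\sup_n|\Phi_nf|$ is bounded on $L^p(E)$. For all other $p$, $\sup_n\|\Phi_n\|_p=\infty$.
\end{proposition}

\begin{proof}
Let $4/3<p<4$. The kernel $(d(y)d(t))^{-1/4}$ is bounded on $L^p(E)$, and it dominates $K_n$, up to a constant, away from the diagonal. So we may assume that $y$ and $t$ lie in the same chart. Insert Lemma \ref{lem:bessel} in \eqref{eq:CD}, and replace $\bu(t),\bv(t)$ by $\bu(y),\bv(y)$. This gives
$$
K_n(y,t)=\frac{f_1(y)f_0(t)-f_0(y)f_1(t)}{2(y-t)}+O\bigl((d(y)d(t))^{-1/4}\bigr).
$$
By Lommel's formula, the numerator is $(\theta(y)^2-\theta(t)^2)D_n(\theta(y),\theta(t))$, where
$$
D_n(r,r')=\int_0^nJ_0(sr)J_0(sr')\,s\,ds .
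$$
Since $\theta^2$ is smooth with derivative $2\theta V\approx1$,
$$
K_n(y,t)=D_n(\theta(y),\theta(t))\,\theta(t)\theta'(t)+O\bigl((d(y)d(t))^{-1/4}\bigr).
$$
In the variable $\theta$ we have $dy\approx\theta\,d\theta$, and the main term is the spherical partial sum operator of radius $n$ acting on radial functions in $\R^2$. By the theorem of Kanjin \cite{Ka} and Prestini \cite{Pr}, its maximal operator is bounded on the radial functions of $L^p(\R^2)$ for $4/3<p<4$. This proves the first claim.

By duality and interpolation, it suffices to prove the second claim for $p=4$. We have $\|\Phi_{n+1}-\Phi_n\|_4=\|\ffi_n\|_4\|\ffi_n\|_{4/3}$. The last factor is bounded below, because $\|\ffi_n\|_2=1$ and $\|\ffi_n\|_3\lesssim1$. On the other hand $|\bp|\gtrsim|f_0|$ on $I$, so
$$
\int_I|\bp|^4\gtrsim\int_0^{cn}J_0(s)^4\,s\,ds\to\infty .\qedhere
$$
\end{proof}

\subsection{The projection on the Fourier side}

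We now extend $\ffi_n$, $K_n$ and $k_e=K_n(\cdot,e)$ by zero off $E$. Let $y_0$ be a fold, and let $I_0$ be a small open interval around it, in the interior of a chart. Writing $J_j=(H_j^{(1)}+H_j^{(2)})/2$ in Lemma \ref{lem:bessel}, we obtain on $I_0$
\begin{equation}\label{eq:wkb}
\bp=\bb_+e^{in\theta}+\bb_-e^{-in\theta},\qquad\bb_\pm\text{ uniformly smooth},\quad|\bb_+(y_0)|\gtrsim1 .
\end{equation}
Put $\omega_\pm(x)=|x/n\pm V(y_0)|+n^{-2/3}$.

\begin{lemma}\label{lem:osc}
\begin{enumerate}
\item[(a)] If $\chi$ is supported in a fixed compact set containing no fold, then $|(\chi k_e)^\vee|\lesssim\|\chi\|_{C^1}$ for every endpoint $e$.
\item[(b)] If $\chi$ is supported in $I_0$ and $j\in\{0,1\}$, then
$$
\bigl|\bigl(\chi\sqrt n\,(y-y_0)^je^{\pm in\theta}\bigr)^\vee\bigr|\lesssim\|\chi\|_{C^1}\,\omega_\pm^{(2j-1)/4}.
$$
\item[(c)] For $1<r<4$ and fixed $\chi\in C_c^\infty(I_0)$, the functions $\ffi_n^\vee$ and $(\chi e^{\pm in\theta})^\vee$ have $L^r(\R)$ norm $O(n^{1/r-1/2})$.
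\end{enumerate}
\end{lemma}

\begin{proof}
We use van der Corput's first and second derivative tests, with amplitudes of bounded variation \cite[Ch.~VIII]{St}.

(a) We may assume that $E\cap\supp\chi$ lies in a chart containing no fold. We claim that
\begin{equation}\label{eq:edge}
|(1_E\chi\sqrt nf_0)^\vee|+|(1_E\chi\sqrt nf_1/\theta^2)^\vee|\lesssim\|\chi\|_{C^1}.
\end{equation}
The region $\theta\le1/n$ has length $O(n^{-2})$, and the integrands are $O(n^2)$ there. Split the rest dyadically into pieces on which $\theta\approx l\ge1/n$. On such a piece, each integrand is a sum of two terms $b\,e^{i(xy\pm n\theta)}$, where $b$ has supremum and variation $O(n^{1/2}l^{-3/2})$. Also $|\theta'|\approx l^{-1}$ and $|\theta''|\approx l^{-3}$. The second derivative test bounds each piece by $O(1)$. For all but boundedly many pieces, $|x\pm n\theta'|\gtrsim n/l$. The first derivative test then gives $O((nl)^{-1/2})$, which is summable. This proves \eqref{eq:edge}.

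By \eqref{eq:CD} and Lemma \ref{lem:bessel}, $k_e$ is a combination of $\sqrt nf_0$ and $\sqrt nf_1/\theta^2$ with uniformly smooth coefficients. When $e$ is the endpoint of the chart, this uses $\bp(e)=\sqrt n\,\bu(e)$ and the vanishing of $\bu(y)\wedge\bu(e)$ at $y=e$. So (a) follows.

(b) Take the sign $+$, and put $\delta=x/n+V(y_0)$ and $\varrho=\omega_+^{1/2}\ge n^{-1/3}$. The phase has derivative $n(\delta+V(y)-V(y_0))$, where $|\delta|\le\varrho^2$ and $V(y)-V(y_0)\approx(y-y_0)^2$. Without the factor $\sqrt n$, the bound to be proved is $\varrho^j(n\varrho)^{-1/2}$, which is at least $\varrho^j/(n\varrho^2)$.

The dyadic pieces $|y-y_0|\approx l\ge C\varrho$ contribute $O(l^j/(nl^2))$ by the first derivative test, and their sum is acceptable. On $c\varrho\le|y-y_0|\le C\varrho$, the second derivative test gives the bound. On $|y-y_0|\le c\varrho$, we use the first derivative test if $|\delta|\ge\varrho^2/2$. Otherwise $\varrho\approx n^{-1/3}$, and the trivial bound $\varrho^{j+1}$ suffices.

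(c) For $(\chi e^{\pm in\theta})^\vee$, use (b) when $|x|\le Cn$. When $|x|>Cn$, the first derivative test gives $O(1/|x|)$. By \eqref{eq:wkb}, this also handles the part of $\ffi_n$ near the folds. Away from the folds, \eqref{eq:edge} bounds the transforms of $1_E\chi\bu f_0$ and $1_E\chi\bv f_1$ by $O(n^{-1/2})$. We have
$$
f_0'=-n\,\theta V\,f_1/\theta^2,\qquad f_1'=n\,\theta V\,f_0,\qquad f_0(e)=\sqrt n,\qquad f_1(e)=0,
$$
and $\theta V$ is smooth. So an integration by parts and \eqref{eq:edge} also give the bound $O(\sqrt n/|x|)$. Finally, $\sqrt n/(n+|x|)$ has $L^r$ norm $O(n^{1/r-1/2})$.
\end{proof}

\begin{proposition}\label{prop:freq}
The kernel $K_n$ is $p$-admissible if and only if $4/3<p<4$.
\end{proposition}

\begin{proof}
Let $4/3<p<4$. By a partition of unity, it suffices to treat $\sigma K_n$ for an amplitude $\sigma$ in a product $I\times I'$ of one of the following three types.

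\emph{The intervals $I$ and $I'$ are separated.} By \eqref{eq:CD}, $\sigma K_n$ is an amplitude times $\ffi_n\otimes\ffi_{n-1}-\ffi_{n-1}\otimes\ffi_n$. This is admissible by Lemma \ref{lem:osc}(c), used with $r=p$ and $r=p'$.

\emph{Neither interval contains a fold.} Let $\varepsilon_e=1$ at left endpoints and $\varepsilon_e=-1$ at right endpoints. In the sense of distributions,
\begin{equation}\label{eq:dK}
\dd K_n=\sum_e\varepsilon_e\,(\delta_e\otimes k_e+k_e\otimes\delta_e-k_e\otimes k_e)
\end{equation}
(identities of this kind appear in \cite{TW}). Indeed, the first two terms come from the jumps of $K_n$. Inside $E\times E$, the function $\dd K_n$ is a polynomial of degree less than $n$ in each variable. Its integral against $f\otimes g$, for polynomials $f,g$ of degree less than $n$, is $\int_E(fg)'=-\sum\varepsilon_ef(e)g(e)$. This identifies the third term. By \eqref{eq:dK} and Lemma \ref{lem:osc}(a), Lemma \ref{lem:comm} applies with $w=1$.

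\emph{Both intervals equal $I_0$.} Insert \eqref{eq:wkb} in \eqref{eq:CD}, and replace $\bb_\pm(t)$ by $\bb_\pm(y)$. We get
$$
K_n=2ia_n(\bb_+\wedge\bb_-)(y)\,L(y,t)+\sum_{\pm,\pm}\sigma_{\pm\pm}(y,t)\,e^{\pm in\theta(y)}e^{\pm in\theta(t)},
$$
where the $\sigma_{\pm\pm}$ are uniformly smooth and
$$
L(y,t)=\frac{\sin n(\theta(y)-\theta(t))}{y-t}.
$$
After multiplication by $\sigma$, the sum is admissible by Lemma \ref{lem:osc}(c). The kernel $L$ is a difference of two conjugated Hilbert transforms, so it is uniformly bounded on $L^2$. Further,
$$
\dd L=n\,\frac{V(y)-V(t)}{y-t}\,\cos n(\theta(y)-\theta(t)).
$$
Since $V'(y_0)=0$, the quotient equals $(y-y_0)\sigma_1+(t-y_0)\sigma_2$ with $\sigma_1,\sigma_2$ smooth. Expand the cosine in exponentials. By Lemma \ref{lem:osc}(b), the bounds required in Lemma \ref{lem:comm} hold with $w=\omega_\pm^{1/4}$ for the terms in $\sigma_1$, and with $w=\omega_\pm^{-1/4}$ for the terms in $\sigma_2$. These weights satisfy $w^p\in A_p$ uniformly in $n$, because $-1<-p/4$ and $p/4<p-1$. Hence $K_n$ is admissible.

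For the converse, it is again enough to rule out $p=4$. Admissibility would give $\|\ffi_n^\vee\|_4\|\ffi_n^\vee\|_{4/3}\lesssim1$. We have
$$
\sqrt{2\pi}=\|\ffi_n^\vee\|_2\le\|\ffi_n^\vee\|_{4/3}^{2/5}\,\|\ffi_n^\vee\|_3^{3/5},
$$
so Lemma \ref{lem:osc}(c) yields $\|\ffi_n^\vee\|_{4/3}\gtrsim n^{1/4}$. Thus $n\|(\chi\bp)^\vee\|_4^4$ would be bounded, where $\chi\in C_c^\infty(I_0)$ and $\chi(y_0)=1$.

Fix $s$ and put $x=-nV(y_0)+n^{1/3}s$. The second term of \eqref{eq:wkb} contributes $O(1/n)$ to $(\chi\bp)^\vee(x)$. In the first term we substitute $y=y_0+n^{-1/3}u$. The part with $|u|$ large is uniformly small by the first derivative test. Therefore
$$
n^{1/3}|(\chi\bp)^\vee(x)|=|\bb_+(y_0)|\,\Bigl|\int_\R e^{i(su+V''(y_0)u^3/6)}du\Bigr|+o(1).
$$
Fatou's lemma now gives $\liminf n\|(\chi\bp)^\vee\|_4^4\gtrsim\int_\R\operatorname{Ai}(s)^4\,ds=\infty$, a contradiction.
\end{proof}

\subsection{Conclusion}

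Take $E=\overline T$. Proposition \ref{prop:time} and part (2) give the range of mean convergence in (3), and a maximal inequality for $\Psi_n$ in that range. There the span of the $\psi_k$ is dense, so $\Psi_nf\to f$ almost everywhere. Larger $p$ follow by inclusion. This proves (3).

Next take $E=\overline\Omega$, and let $\mathcal Ug=(2\pi)^{-1/2}(1_Eg)^\vee$. This is a unitary map from $L^2(E)$ onto $PW(\Omega)$, and $\tilde\psi_n=\mathcal Ug_n$. We apply Theorem \ref{th:gen} on $\R$ to the systems $(\mathcal U\ffi_n)$ and $(\mathcal Ug_n)$. Condition $(L)$ holds because
\begin{equation}\label{eq:C1}
|\mathcal Ug(x)|\lesssim\|g\|_{C^1(E)}/(1+|x|).
\end{equation}
Let $A$ be the Fourier multiplier by a real $C_c^\infty$ function equal to $y$ on $E$. Then $(A)$ holds, and $A\,\mathcal U=\mathcal UX$. The functions $\bar g_n$ are the Slepian functions of the pair $(\nu,\mu)$. So $(W)$, with $-\xi_n$ in place of $\eta_n$, follows from Proposition \ref{prop:W} by conjugating and applying $\mathcal U$. By Proposition \ref{prop:freq}, the partial sum operators of $(\tilde\psi_n)$ are thus uniformly bounded on $L^p(\R)$ if and only if $4/3<p<4$.

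The multiplier $1_E$ is a bounded projection of $L^p(\R)$ onto $PW^p(\Omega)$, and the partial sums factor through it. By the Banach--Steinhaus theorem, convergence on $PW^p(\Omega)$ therefore forces $4/3<p<4$. The same projection maps the Schwartz class onto a dense subspace of $PW^p(\Omega)$. Polynomials are dense in $C^1(E)$, so \eqref{eq:C1} shows that $\mathcal B_p=PW^p(\Omega)$. Theorem \ref{th:gen}(ii) completes the proof of (4).

\section{Application to circular prolates}

Let $\alpha>-1/2$. The kernel of the Hankel transform is $\sqrt{xy}\,J_\alpha(xy)=(xy)^{\alpha+1/2}\mathcal E(x^2y^2)$, where
$$
\mathcal E(z)=\sum_{k\ge0}e_kz^k,\qquad e_k=\frac{(-1)^k}{2^{2k+\alpha}\,k!\,\Gamma(k+\alpha+1)}.
$$
Let $T,\Omega\subset(0,\infty)$ be bounded sets of positive measure. Let $\mu,\nu$ be the images of $x^{2\alpha+1}1_T\,dx$ and $x^{2\alpha+1}1_\Omega\,dx$ under $x\mapsto x^2$. The truncated Hankel transform $L^2(\Omega)\to L^2(T)$ is then unitarily equivalent to the operator $L^2(\nu)\to L^2(\mu)$ with kernel $\mathcal E(xy)$.

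\begin{theorem}
Let $\mu,\nu$ be any measures as in the main theorem, and replace $e^{ixy}$ by $\mathcal E(xy)$ in the definition of $F$. Then
$$
s_n=|e_n|\,m_n(\mu)\,m_n(\nu)\bigl(1+O(1/n)\bigr).
$$
Condition $(W)$, the estimate for $\psi_n$ in {\rm(1)}, and all of {\rm(2)} hold without the factors $e^{\pm i\eta_nx}$. The constants now also depend on $\alpha$.
\end{theorem}

\begin{proof}
We use the uncentred power sums $\tau_k=\sum x_j^k$. Formula \eqref{eq:hciz} holds with $e_k$ in place of $i^k/k!$ and with
$$
H_n[\tau,\tau']=\sum_\kappa d_\kappa\Bigl(\frac{-1}{4n^2}\Bigr)^{|\kappa|}S_\kappa[\tau]S_\kappa[\tau'],\qquad d_\kappa=\frac{n^{2|\kappa|}}{(n)_\kappa(n+\alpha)_\kappa},
$$
where again $d_\kappa=0$ if $\kappa$ has more than $n$ rows. Since $k+\alpha\ge k/2$ for $k\ge1$, the proof of \eqref{eq:dk} gives $|d_\kappa-1|\le C_\alpha^{|\kappa|}/n$. For $u=C_\alpha/n^2$, the right side of \eqref{eq:cauchy} is bounded on the set of Lemma \ref{lem:hciz}. So, on that set,
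$$
H_n[\tau,\tau']=\exp(-\tau_1\tau_1'/4n^2)+O(1/n).
$$
With $\gamma_n=\exp(-\xi_n\eta_n/4)$, we may therefore replace \eqref{eq:point} by
$$
|H_n[\tau,\tau']-\gamma_n|\lesssim n^{-1}\bigl(1+|\tau_1-n\xi_n|+|\tau_1'-n\eta_n|\bigr).
$$
By Lemma \ref{lem:conc}, the bracket is bounded in $L^2(\PP_\mu\otimes\PP_\nu)$. The rest of Section 4 applies as it stands, with $\tau_k^{z,u}=\tau_k(\mathbf z)+z^k-u^k$ and with the exponential factors omitted.
\end{proof}

For $T=(0,1)$ and $\Omega=(0,c)$, the functions $x^{\alpha+1/2}\psi_n(x^2)$ are the circular PSWFs studied in \cite{BJS}.

\end{document}
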